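\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof that regular hyperbolic tilings\\ have no $\ell^2$ eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nachmias's theorem that the adjacency operator of a regular hyperbolic tiling has empty point spectrum. All hyperbolic tilings are handled by one argument: an $\ell^2$ eigenvalue would reappear in a tensor power of the standard representation of $\SL_2$, and there it is ruled out by the inequality $e^x\geq 1+x$.
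\end{abstract}

\section{Introduction}

The spectral theorem does not supply eigenvectors for the adjacency operator of an infinite graph, and it can be hard to decide whether any exist. Symmetry alone does not settle the matter, since two Cayley graphs of the same group may behave in opposite ways \cite{GP}. In what follows an \emph{eigenfunction} is always nonzero and square-summable.

Let $p,q\geq 3$ be integers with $\frac1p+\frac1q\leq\frac12$. We write $\cX_{p,q}$ for the {\bf regular tiling} by $p$-gons in which every vertex has degree $q$. It tiles the hyperbolic plane when the inequality is strict and the Euclidean plane otherwise. Its vertices and edges form a graph, the $1$-skeleton, whose adjacency operator is $(Af)(v)=\sum_{u\sim v}f(u)$. The purpose of this paper is to give a new proof of the following result.

\begin{theorem}[Nachmias \cite{N}]\label{thm:main}
If $\frac1p+\frac1q\leq\frac12$, then the adjacency operator $A$ of the $1$-skeleton of $\cX_{p,q}$ has no eigenfunctions.
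\end{theorem}

As observed in \cite{N}, the identification of graphs in \cite[Remark 4.2]{HJL} turns this into a statement about planar graphs.

\begin{corollary}
If an infinite connected regular graph is properly embedded in the plane and its dual is regular, then its adjacency operator has no eigenfunctions.
\end{corollary}

\subsection{Remarks}

\begin{remark}
Finitely supported eigenfunctions were excluded by Klassert, Lenz, Peyerimhoff and Stollmann \cite{KLPS}. The only earlier proof of the full theorem that we know is the one in \cite{N}. It applies the monotone labeling method of Bordenave, Sen and Vir\'ag \cite{BSV}, and requires a combinatorial certificate for each pair $(p,q)$. The certificates are produced by three sewing operations from a list of seeds, sixteen of which were found by computer. Our proof needs none of these constructions and does not distinguish between hyperbolic pairs. On the other hand, it gives no modulus of continuity for the spectral measure, which the method of \cite{N} does when combined with \cite{B}.
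\end{remark}

\begin{remark}
Two of our three steps adapt known arguments. Theorem \ref{thm:luck} is a case of L\"uck approximation \cite{L,T,ATV}; counting pairs of close eigenvalues, as we do in its proof, is a known device that we associate with Ab\'ert, Thom and Vir\'ag \cite{ATV}. Theorem \ref{thm:adic} rests on ideas of Lazard \cite{Laz} and Harris \cite{H}, which were applied to $\ell^2$ invariants in \cite{FL,BLLS}. We prove the special cases that we need.

The work closest in method is that of Guerrero S\'anchez and Souza \cite{GS}. Building on a theorem of Fu \cite{Fu}, they show that normalized ranks in large irreducible representations of $\SL_2$ converge to von Neumann ranks. We need only a much weaker implication, which has a direct proof, and we do not use their result. What we believe to be new is Theorem \ref{thm:tensor} and its application to tilings. The convexity behind it is familiar from Kempf and Ness \cite{KN}.
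\end{remark}

\begin{remark}
The semiregular $(3.14.14)$ tiling does have eigenfunctions \cite{N}. The step that fails for it is Theorem \ref{thm:tensor}, which uses the rotations about a vertex.
\end{remark}

\subsection{About the proof}

On the graph $\Z$ the function $x\mapsto e^{sx}$, with $s$ real, satisfies the eigenvalue equation with eigenvalue $e^s+e^{-s}$. This is at least the degree, because the exponential is convex and the two steps $\pm1$ sum to zero. For a hyperbolic tiling, the role of real exponentials is played by polynomials in the entries of the $2\times2$ matrices that represent its symmetries. The $q$ edge directions at a vertex sum to zero, and the same convexity shows that a polynomial solution of $Af=\lambda f$ must have $|\lambda|\geq q$.

An $\ell^2$ eigenvalue has $|\lambda|<q$, so it is enough to show that it admits a polynomial solution. To do this we reduce the matrices modulo the powers of a prime $r$, obtaining finite graphs that converge to the tiling. In these graphs $\lambda$ accounts for a positive proportion of the spectrum. By the Hilbert basis theorem, so large a multiplicity forces the eigenvalue equation to have a nonzero solution among $r$-adic measures. Some moment of that measure is nonzero, and it provides the polynomial solution.

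Apart from textbook facts, the only result we quote is an elementary embedding theorem of Cassels, stated in Section \ref{sec:main}.

\subsection{AI statement}
The argument was found, and this text written, by an AI model. No step relies on a machine computation.

\subsection{Organization}
Section \ref{sec:main} states the three steps, deduces Theorem \ref{thm:main} from them, and proves the first two. Section \ref{sec:adic} proves the third.

\section{Tensor powers and congruence quotients}\label{sec:main}

Assume that $\frac1p+\frac1q<\frac12$; the Euclidean cases are treated in Section \ref{sec:euclid}. Draw $\cX_{p,q}$ in the Poincar\'e disc with a vertex $o$ at the origin and one of its neighbors at the point $\tanh s$, where $s>0$. Consider the matrices
\[
b=\diag(e^{i\pi/q},e^{-i\pi/q}),\qquad w=\diag(i,-i),\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad c=e^{sJ}w .
\]
As a M\"obius transformation, $b$ is the rotation by $2\pi/q$ about $o$. We have $c(0)=\tanh s$, and $wJw^{-1}=-J$ gives $c^2=\diag(-1,-1)=b^q$. So $c$ is the half-turn that reverses the edge from $0$ to $\tanh s$. Hence the group $\Gamma=\langle b,c\rangle\leq\SL_2(\C)$ preserves the tiling, and the neighbors of a vertex $go$ are the vertices $gb^jco$ with $0\leq j<q$. In particular $\Gamma$ is transitive on vertices. The stabilizer of $o$ is the group $B=\langle b\rangle$, of order $2q$.

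Let $\Gamma$ act on functions on $\Gamma$ by right translation, $(\gamma f)(g)=f(g\gamma)$. Functions on the vertices are then the functions fixed by $b$, and the equation $Af=\lambda f$ takes the form
\begin{equation}\label{eq:eigen}
bx=x,\qquad \sum_{j=0}^{q-1}b^jc\,x=\lambda x .
\end{equation}
This system makes sense in every representation of $\Gamma$. Fix $\lambda\in\R$ and define elements of the group algebra $\C[\Gamma]$ by
\[
\Pi=\frac1{2q}\sum_{h\in B}h,\qquad \theta=q\,\Pi c\Pi-\lambda\Pi+(1-\Pi).
\]
Here $\Pi$ projects onto the vectors fixed by $b$. On these vectors $q\,\Pi c\Pi$ agrees with $\sum_{j=0}^{q-1}b^jc$, because $b^q$ is central. Thus in every representation the solutions of \eqref{eq:eigen} form the kernel of $\theta$.

Write $\rho_k(g)=g^{\otimes k}$ for the $k$-th tensor power of a $2\times 2$ matrix $g$, and extend $\rho_k$ linearly to group algebras. Our first step is the following.

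\begin{theorem}\label{thm:tensor}
If $|\lambda|<q$, then $\det\rho_k(\theta)\neq0$ for every $k\geq0$.
\end{theorem}

Next we introduce finite quotients. Cassels \cite{C} proved that if $K$ is a finitely generated field extension of $\Q$ and $S$ is a finite set of nonzero elements of $K$, then for infinitely many primes $r$ there is an embedding of $K$ in $\Q_r$ sending $S$ to units of $\Z_r$. Let $\cO\subset\C$ be the ring generated by $\lambda$, $\frac1{2q}$ and the entries of $b$ and $c$. By Cassels's theorem we may fix an odd prime $r$ and an injective ring homomorphism $\cO\to\Z_r$. Put
\[
G=\SL_2(\Z_r),\qquad G_n=\SL_2(\Z/r^{n+1}\Z)\quad(n\geq0).
\]
Since $\Gamma\leq\SL_2(\cO)$, we may regard $\Gamma$ as a subgroup of $G$ and $\theta$ as an element of $\Z_r[G]$. Through reduction modulo $r^{n+1}$, the group $\Gamma$ acts by right translation on the space $\C^{G_n}$ of complex functions on $G_n$.

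\begin{theorem}\label{thm:luck}
If $A$ has an eigenfunction with eigenvalue $\lambda$, then there is $\kappa>0$ such that, for all large $n$, the kernel of $\theta$ on $\C^{G_n}$ has dimension at least $\kappa|G_n|$.
\end{theorem}

The last step holds for any odd prime and any element of the group ring.

\begin{theorem}\label{thm:adic}
Let $\theta\in\Z_r[G]$ satisfy $\det\rho_k(\theta)\neq0$ for every $k\geq0$. Then the kernel of right multiplication by $\theta$ on $\Q_r[G_n]$ has dimension $o(|G_n|)$ as $n\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} in the hyperbolic case]
Suppose that $f$ is an eigenfunction. Its eigenvalue $\lambda$ is real, and since $|f|$ is not constant,
\[
(q-|\lambda|)\|f\|^2\geq q\|f\|^2-\langle A|f|,|f|\rangle
=\sum_{\text{edges }\{u,v\}}\bigl(|f(u)|-|f(v)|\bigr)^2>0 .
\]
By Theorem \ref{thm:tensor} the determinants $\det\rho_k(\theta)$ are nonzero elements of $\cO$, and hence of $\Z_r$. So Theorem \ref{thm:adic} applies. In the standard bases, the matrix of $\theta$ on $\C^{G_n}$ is the transpose of the matrix of right multiplication by $\theta$. Its entries lie in $\cO$, so it has the same rank over $\C$ as over $\Q_r$. The conclusions of Theorems \ref{thm:luck} and \ref{thm:adic} therefore contradict each other.
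\end{proof}

\subsection{The Euclidean cases}\label{sec:euclid}

These are classical. For the square and triangular lattices, the Fourier transform on $\Z^2$ turns $A$ into multiplication by a nonconstant trigonometric polynomial. Its level sets have measure zero, so there are no eigenfunctions. For the hexagonal lattice, $A^2-3$ is the adjacency operator of two disjoint triangular lattices, one on each class of the bipartition. An eigenfunction of $A$ would restrict to an eigenfunction on one of them.

\subsection{Proof of Theorem \ref{thm:tensor}}

Let $\Gamma$ and $w$ act on $(\C^2)^{\otimes k}$ through $\rho_k$, and give this space its standard inner product. Then $b$ and $w$ act as commuting unitary operators. Also $\rho_k(e^{sJ})=e^{sJ_k}$, where $J_k$ is the Hermitian operator obtained by applying $J$ to one tensor factor and summing over the $k$ factors. The off-diagonal entries of $b^jJb^{-j}$ are $e^{\pm2\pi ij/q}$, so $\sum_{j=0}^{q-1}b^jJb^{-j}=0$, and therefore
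\begin{equation}\label{eq:balance}
\sum_{j=0}^{q-1}b^jJ_kb^{-j}=0 .
\end{equation}

Suppose that $x$ is a unit vector solving \eqref{eq:eigen}, and put $y=wx$. Then $y$ is a unit vector fixed by $b$, so \eqref{eq:balance} gives $\langle J_ky,y\rangle=0$. Since $cx=e^{sJ_k}y$ and $e^{sJ_k}\geq1+sJ_k$ as Hermitian operators, pairing \eqref{eq:eigen} with $y$ gives
\[
\lambda\langle x,y\rangle=\sum_{j=0}^{q-1}\langle b^je^{sJ_k}y,y\rangle
=q\langle e^{sJ_k}y,y\rangle\geq q\bigl(1+s\langle J_ky,y\rangle\bigr)=q .
\]
As $|\langle x,y\rangle|\leq1$, we conclude that $|\lambda|\geq q$. \qed

\subsection{Proof of Theorem \ref{thm:luck}}

Let $\mu$ be the spectral measure of $A$ at $o$. By transitivity some eigenfunction with eigenvalue $\lambda$ is nonzero at $o$, so $\delta=\mu(\{\lambda\})$ is positive.

Let $B_n$ be the image of $B$ in $G_n$. The functions in $\C^{G_n}$ fixed by $b$ have as a basis the indicators of the cosets $gB_n$, whose number is $N\geq|G_n|/2q$. Let $A_n$ be the matrix of $\sum_{j=0}^{q-1}b^jc$ in this basis. Its entries are nonnegative integers and its row sums are $q$. It is symmetric, because $\Gamma$ acts unitarily on $\C^{G_n}$ and $\Pi c^{-1}\Pi=\Pi b^qc\Pi=\Pi c\Pi$. Denote its eigenvalues, with multiplicity, by $\lambda_1,\ldots,\lambda_N\in[-q,q]$. The dimension we must estimate is the multiplicity of $\lambda$ in this list.

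Each diagonal entry of $A_n^k$ counts the tuples $(j_1,\ldots,j_k)\in\{0,\ldots,q-1\}^k$ for which $b^{j_1}c\cdots b^{j_k}c$ reduces to an element of $B_n$. Distinct elements of $\Gamma$ have distinct reductions once $n$ is large. So for fixed $k$ and large $n$ we are counting the products that lie in $B$, that is, the closed walks of length $k$ at $o$. Hence the moments of the empirical distribution of $\lambda_1,\ldots,\lambda_N$ converge to those of $\mu$, and these distributions converge weakly to $\mu$.

Let $S$ be the set of algebraic integers of degree at most $2/\delta^2$ all of whose conjugates lie in $[-q,q]$. It is finite, since their minimal polynomials have bounded degrees and coefficients. Choose an open interval $E\ni\lambda$ whose length $\varepsilon<1$ is so small that
\[
E\cap S\subseteq\{\lambda\}\qquad\text{and}\qquad \frac{\log(2q)}{\log(1/\varepsilon)}\leq\frac{\delta^2}4 .
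\]
By weak convergence, for large $n$ at least $\frac34\delta^2N^2$ ordered pairs $(i,j)$ satisfy $\lambda_i,\lambda_j\in E$. Let $D$ be the number of these pairs with $\lambda_i\neq\lambda_j$. The product
\[
\prod_{(i,j):\,\lambda_i\neq\lambda_j}(\lambda_i-\lambda_j)
\]
is a nonzero algebraic integer fixed by Galois conjugation, so its absolute value is at least $1$. Thus $1\leq\varepsilon^{D}(2q)^{N^2}$, which gives $D\leq\frac14\delta^2N^2$. At least $\frac12\delta^2N^2$ pairs therefore have $\lambda_i=\lambda_j\in E$, so some eigenvalue $\lambda'\in E$ has multiplicity at least $\frac12\delta^2N$. Every conjugate of $\lambda'$ is an eigenvalue with the same multiplicity. Hence $\lambda'\in S$, and so $\lambda'=\lambda$. We may take $\kappa=\delta^2/4q$. \qed

\section{Proof of Theorem \ref{thm:adic}}\label{sec:adic}

Let $H_n$ be the kernel of the reduction map $G_n\to G_0$. We use the three rings
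\[
M=\varprojlim\Z_r[G_n],\qquad \Lambda=\varprojlim\Z_r[H_n],\qquad
\Omega=\varprojlim\F_r[H_n]=\Lambda/r\Lambda .
\]
If $g_1,\ldots,g_m\in G$ are lifts of the $m$ elements of $G_0$, then $M=\bigoplus_{i=1}^m\Lambda g_i$. We first show that $\theta$ can be cancelled in $M$, then that $\Lambda$ is Noetherian, and finally combine the two facts.

\subsection{Moments}

\begin{lemma}\label{lem:cancel}
If $\nu\in M$ and $\nu\theta=0$, then $\nu=0$.
\end{lemma}

\begin{proof}
The element $\nu$ assigns masses in $\Z_r$ to the congruence classes in $G$, consistently under refinement. Continuous functions $G\to\Q_r$ can therefore be integrated against $\nu$, and the integral is continuous for the uniform norm. Since $\rho_k$ is multiplicative,
\[
0=\int\rho_k\,d(\nu\theta)=\Bigl(\int\rho_k\,d\nu\Bigr)\rho_k(\theta),
\]
so $\int\rho_k\,d\nu=0$ for all $k\geq0$. Every monomial of degree $k$ in the four entries of $g$ is an entry of $\rho_k(g)$. Hence $\nu$ annihilates all polynomials in these entries with coefficients in $\Q_r$.

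By Lucas's theorem on binomial coefficients, for $x,a\in\Z_r$ the value of the polynomial $\binom{x-a-1}{r^{n+1}-1}$ is congruent modulo $r$ to $1$ if $x\equiv a\pmod{r^{n+1}}$, and to $0$ otherwise. Its $r^j$-th powers thus converge uniformly, as $j\to\infty$, to the indicator of $a+r^{n+1}\Z_r$. Taking products over the four entries, we see that every congruence class in $G$ has mass zero.
\end{proof}

\subsection{Leading terms}

The next lemma is a special case of results of Lazard \cite{Laz} and Harris \cite{H}; compare \cite[Section 2]{BLLS}.

\begin{lemma}\label{lem:lazard}
The group $H_n$ has order $r^{3n}$, and the following hold.
\begin{enumerate}
\item[(i)] The ring $\Lambda$ is left Noetherian.
\item[(ii)] For every nonzero $a\in\Lambda$ there is an integer $d\geq0$ such that $\dim_{\Q_r}\Q_r[H_n]a\geq(r^n-d)^3$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the matrices
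\[
u_1=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad
u_2=\begin{pmatrix}1+r&0\\0&(1+r)^{-1}\end{pmatrix},\qquad
u_3=\begin{pmatrix}1&r\\0&1\end{pmatrix}.
\]
Since $r$ is odd, $1+r$ generates the group of residues modulo $r^{n+1}$ that are congruent to $1$ modulo $r$. So each $u_i$ has order $r^n$ in $H_n$. By Gaussian elimination every element of $H_n$ is uniquely of the form $u_1^{z_1}u_2^{z_2}u_3^{z_3}$ with $0\leq z_i<r^n$, and $|H_n|=r^{3n}$. A commutator in $H_n$ is congruent to the identity modulo $r^2$, so its three exponents are divisible by $r$.

Let $I$ be the augmentation ideal of $\F_r[H_n]$, which is nilpotent because $H_n$ is an $r$-group. The graded ring $\bigoplus_{j\geq0}I^j/I^{j+1}$ is generated by the classes $X_i\in I/I^2$ of the elements $u_i-1$. In characteristic $r$ we have $u^r-1=(u-1)^r$, and this has two consequences. First, $X_i^{r^n}=0$. Second, $r$-th powers in $H_n$, and hence commutators, are congruent to $1$ modulo $I^3$, so the $X_i$ commute. The graded ring is therefore a quotient of
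\begin{equation}\label{eq:graded}
\F_r[X_1,X_2,X_3]\big/\bigl(X_1^{r^n},X_2^{r^n},X_3^{r^n}\bigr),
\end{equation}
and the two are equal because both have dimension $r^{3n}$. These identifications are compatible as $n$ varies, and inverse limits of finite groups preserve exactness. So the inverse limits of the ideals $I^j$ form a complete filtration of $\Omega$ whose graded ring is $\F_r[X_1,X_2,X_3]$.

(i) A ring with a complete decreasing filtration is left Noetherian whenever its graded ring is. Indeed, in a left ideal choose finitely many elements whose leading terms generate all of its leading terms. Any element of the ideal is then a combination of the chosen ones: cancel its leading terms one degree at a time and sum the resulting series. By the Hilbert basis theorem this applies to $\Omega$. It then applies to $\Lambda$, filtered by the ideals $r^j\Lambda$, whose graded ring is the polynomial ring $\Omega[X_0]$.

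(ii) After dividing by a power of $r$ we may assume that $a$ has nonzero image in $\Omega$. The leading term of this image is a nonzero homogeneous polynomial $P$, of degree $d$ say. Consider the $(r^n-d)^3$ elements
\[
(u_1-1)^{z_1}(u_2-1)^{z_2}(u_3-1)^{z_3}\,a\in\Z_r[H_n],\qquad 0\leq z_1,z_2,z_3<r^n-d .
\]
The polynomials $X_1^{z_1}X_2^{z_2}X_3^{z_3}P$ are linearly independent and have degree less than $r^n$ in each variable, so they remain independent in \eqref{eq:graded}. They are the leading terms of our elements modulo $r$. These elements are thus independent modulo $r$, and hence over $\Q_r$.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{lem:lazard}(i), $M$ is a Noetherian left $\Lambda$-module. Fix $i\in\{1,\ldots,m\}$. The increasing sequence of submodules $\Lambda g_i+\Lambda g_i\theta+\cdots+\Lambda g_i\theta^t$, $t\geq 0$, stabilizes, so there is a relation
\[
\alpha_0g_i+\alpha_1g_i\theta+\cdots+\alpha_tg_i\theta^t=0
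\]
with coefficients $\alpha_j\in\Lambda$ that are not all zero. Lemma \ref{lem:cancel} lets us cancel factors of $\theta$ on the right, so we may assume that $\alpha_0\neq0$. Writing $a_i=\alpha_0$, we have found a nonzero $a_i\in\Lambda$ with $a_ig_i\in M\theta$.

It follows that for every $n$ the left ideal $\Q_r[G_n]\theta$ contains $\bigoplus_{i=1}^m\Q_r[H_n]a_ig_i$. By Lemma \ref{lem:lazard}(ii), there is a $d$ such that this ideal has dimension at least $m(r^n-d)^3$ for all large $n$. Since $|G_n|=mr^{3n}$, the kernel of right multiplication by $\theta$ has dimension at most $3dmr^{2n}=o(|G_n|)$. \qed

\end{document}
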